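# Sharp conditions for the existence of minimizers in the SDRI model with discontinuous elasticity tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kholmatov and Piovano proved that their energy for stress-driven rearrangement instabilities (SDRI) has a minimizer among planar crystals with at most $m$ boundary components, and that the minima converge to the unrestricted infimum as $m\to\infty$. Their elasticity tensor is only measurable, but later results on attainment of the infimum require it to be continuous in the container. We prove attainment for large classes of discontinuous tensors in every dimension, and show that it can fail under the original hypotheses. In the plane, a minimizer exists if the tensor is within a factor $169/64$ of a Lamé tensor, and this constant is optimal.

## 1. Introduction

### 1.1 The model

Let $n\ge2$ and $\mathcal H=\mathcal H^{n-1}$. The container $\Omega$ and the substrate $S$ are disjoint bounded Lipschitz open sets in $\mathbb R^n$, and $\Sigma=\partial\Omega\cap\partial S$. Fix $u_0\in H^1(\mathbb R^n;\mathbb R^n)$ and $0<V\le|\Omega|$. **All minimum problems carry the constraint $|A|=V$.**

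A *tensor* is a symmetric linear operator on symmetric matrices. Tensors are ordered as quadratic forms, and $\mathbb I$ is the identity. The hypotheses of [1] are:

- **(H1)** $\varphi\in C(\overline\Omega\times\mathbb R^n)$, and each $\varphi(x,\cdot)$ is a norm with $c_1|\xi|\le\varphi(x,\xi)\le c_2|\xi|$, where $c_1>0$.
- **(H2)** $\beta\in L^\infty(\Sigma)$ and $|\beta|\le\varphi(\cdot,\nu_\Omega)$, where $\nu_\Omega$ is the outer normal.
- **(H3)** $\mathbb C$ is a measurable tensor field on $\Omega\cup S$ with $c_3\mathbb I\le\mathbb C\le c_4\mathbb I$, where $c_3>0$.

We write $e(u)$ for the symmetric gradient, $\partial^*A$ for the reduced boundary, and $A^{(t)}$ for the points of density $t$. Surface integrals are taken with respect to $\mathcal H$, with $\varphi$ evaluated at the unit normal.

The class $\mathcal C$ consists of the pairs $(A,u)$ such that $A\subset\overline\Omega$, the topological boundary $\partial A$ is rectifiable with $\mathcal H(\partial A)<\infty$, and $u\in H^1_{\rm loc}(\operatorname{Int}A\cup S)$ has $e(u)\in L^2$. By slicing, the zero extension of $u$ lies in $GSBD^2(D)$, where $D\supset\overline{\Omega\cup S}$ is a fixed ball. Its jump set is $J_u$. The subclass $\mathcal C_m$ requires $\partial A$ to have at most $m$ components. Put

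$$\mathcal W(A,u)=\int_A\mathbb Ce(u-u_0):e(u-u_0)\,dx+\int_S\mathbb Ce(u):e(u)\,dx,$$

$$\mathcal B(A,u)=\int_{\Sigma\cap\partial^*A\setminus J_u}\beta+\int_{\Sigma\cap\partial^*A\cap J_u}\varphi .$$

The energy of [1] is

$$\mathcal F=\mathcal W+\mathcal B+\int_{\Omega\cap\partial^*A}\varphi+2\int_{\Omega\cap(A^{(0)}\cup A^{(1)})\cap\partial A}\varphi+\int_{\Sigma\cap A^{(0)}\cap\partial A}(\varphi+\beta).$$

The last integral is the *wetting-layer term*.

The *weak problem* of [3] is to minimize

$$\mathcal G=\mathcal W+\mathcal B+\int_{\Omega\cap\partial^*A}\varphi+2\int_{A^{(1)}\cap J_u}\varphi$$

over sets $A\subset\Omega$ of finite perimeter and $u\in GSBD^2(D)$ with $u|_S\in H^1(S)$. By Korn's inequality in $S$, every pair in $\mathcal C$ is admissible for the weak problem, and $\mathcal G\le\mathcal F$ on $\mathcal C$.

### 1.2 Previous results

The main theorem of [1] assumes $n=2$, (H1)–(H3), and $V<|\Omega|$ or $S=\emptyset$. It states that $\min_{\mathcal C_m}\mathcal F$ exists and tends to $\inf_{\mathcal C}\mathcal F$. It does not decide whether this infimum is attained.

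The strongest later results that I know of are the following.

- Kholmatov and Piovano [2] obtain attainment for $n=2$ when $\mathbb C$ is continuous in the container (see §6.2 concerning the wetting-layer term).
- In [3] they solve the weak problem in every dimension. They also prove that the discontinuity set is essentially closed, again using continuity of $\mathbb C$. Crismale and Friedrich [4] treat related Dirichlet problems.
- For Griffith fracture, strong existence is due to Conti–Focardi–Iurlano and Chambolle–Conti–Iurlano [5]. Friedrich–Labourie–Stinson [6] allow heterogeneous bulk energies that are lower-order perturbations of a homogeneous one. The recent fine regularity theory in [7] concerns constant tensors.

These results do not give a minimizer in $\mathcal C$ even for two materials separated by a flat interface inside $\Omega$.

### 1.3 New results

To control the wetting-layer term we use a mild condition. Extend $\beta$ by zero to $\partial\Omega$.

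- **(H4)** For $\mathcal H$-a.e. $x\in\Sigma$, either $\beta(x)=-\varphi(x,\nu_\Omega(x))$, or there is $\zeta\in\mathbb R^n$ such that $\zeta\cdot\nu<\varphi(x,\nu)$ for all unit vectors $\nu$ and $\beta\ge\zeta\cdot\nu_\Omega$ a.e. on $\partial\Omega$ near $x$.

This holds if $\beta\ge0$, with $\zeta=0$. It also holds if $\beta$ and $\nu_\Omega$ are continuous at a.e. point of $\Sigma$: take $\zeta=t\zeta_0$, where $\zeta_0$ is a subgradient of $\varphi(x,\cdot)$ at $-\nu_\Omega(x)$ and $t<1$ is close to $1$. Some such condition is needed even for constant $\mathbb C$ (§6.2).

A planar *Lamé tensor* is $\mathbb C_0X=2\mu_0X+\lambda_0(\operatorname{tr}X)I$ with $\mu_0>0$ and $\lambda_0+\mu_0>0$.

> **Main Theorem.** Assume (H1)–(H4).
>
> 1. Let $n=2$. If $\mathbb C_0\le\mathbb C\le\frac{169}{64}\mathbb C_0$ a.e. in $\Omega$ for some Lamé tensor $\mathbb C_0$, then $\mathcal F$ has a minimizer in $\mathcal C$. This is false with any larger constant.
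> 2. Let $n\ge2$. A minimizer exists if $\mathbb C\in W^{1,n}(\Omega)$, if $\mathbb C\in VMO(\Omega)$, or if $\mathbb C$ is piecewise continuous with $C^1$ interfaces. No bound on the contrast is needed. It can fail to exist for $\mathbb C\in\bigcap_{p<n}W^{1,p}(\Omega)$.
> 3. If $n\ge3$ and $\Omega$ is connected, statement 2 also holds for every $\mathcal C_m$, and $\inf_{\mathcal C_m}\mathcal F=\inf_{\mathcal C}\mathcal F$.

Statement 3 is proved in §6.1. Statements 1 and 2 follow from three more precise theorems.

A *$\mathbb C$-solution* in a ball $B$ is a map $h\in H^1(B)$ with $\operatorname{div}\mathbb Ce(h)=0$. Call $\mathbb C$ *tame at $x_0$* if there are a neighbourhood $U$ of $x_0$ and constants $L$ and $a>n-1$ such that

$$\int_{B_{\tau r}(x)}|e(h)|^2\le L\tau^a\int_{B_r(x)}|e(h)|^2\qquad(0<\tau<1)\tag{1}$$

for every $B_r(x)\subset U$ and every $\mathbb C$-solution $h$ in $B_r(x)$.

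**Theorem 1.** *Assume (H1)–(H3), and let $\mathbb C$ be tame at $\mathcal H$-a.e. point of $\Omega$.*

*(i) The weak problem has a minimizer. For every minimizer $(A,u)$, the set $A$ has an open representative $A^*$ with $(A^*,u)\in\mathcal C$. Up to an $\mathcal H$-null set, $\Omega\cap\partial A^*$ equals $\Gamma:=(\Omega\cap\partial^*A)\cup(A^{(1)}\cap J_u)$.*

*(ii) If (H4) holds, then $(A^*,u)$ minimizes $\mathcal F$ in $\mathcal C$, and $\min_{\mathcal C}\mathcal F=\min\mathcal G$.*

For a Lamé tensor put $\gamma=\mu_0/(\lambda_0+\mu_0)$, and define $M_\gamma>1$ and $K_\gamma$ by

$$M_\gamma^2=\frac{\gamma^2+\max\left\{\left(\frac{233}{105}\right)^2+\frac{63842}{11025}\gamma,\ \ 1+\frac{82}{9}\gamma\right\}}{(1+\gamma)^2},\qquad K_\gamma=\frac{M_\gamma+1}{M_\gamma-1}.\tag{2}$$

Comparing coefficients gives $M_\gamma<233/105$, hence $K_\gamma>169/64$. The second entry realizes the maximum exactly when $\gamma\ge13/11$. The tensor $\mathbb I$ has $\gamma=1$, and $K_1>3.81$.

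**Theorem 2.** *Assume (H3). Then $\mathbb C$ is tame at every point of an open set $U\subset\Omega$ in each of the following cases.*

*(a) With the infimum taken over unit vectors $\nu$ and measurable tensor functions $c_3\mathbb I\le\mathbb L\le c_4\mathbb I$ of one variable,*

$$\lim_{r\to0}\ \sup_{B_r(x)\subset U}\ \inf_{\nu,\mathbb L}\ r^{-n}\int_{B_r(x)}|\mathbb C(y)-\mathbb L(y\cdot\nu)|\,dy=0 .$$

*(b) $\mathbb C_0\le\mathbb C\le K\mathbb C_0$ in $U$, where $\mathbb C_0$ is a constant positive tensor and $K<K(\mathbb C_0)$. Here $K(\mathbb C_0)>1$ always, $K(\mathbb C_0)\ge K_\gamma$ for planar Lamé tensors, and $K(\mathbb I)>1.69$ for $n=3$.*

Case (a) includes $VMO$ tensors, hence continuous and $W^{1,n}$ tensors. It also holds near a $C^1$ interface up to which $\mathbb C$ is continuous from both sides. Junctions of interfaces are allowed in Theorem 1 if they form a closed $\mathcal H$-null set.

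**Theorem 3.** *Suppose that one of the following holds:*

- *(α) $n=2$, $K>169/64$, and $\mathbb C_0$ is a Lamé tensor with $\gamma$ small enough, depending on $K$;*
- *(β) $n=2$, $\mathbb C_0=\mathbb I$, and $K\ge3.86$;*
- *(γ) $n=2$, $\mathbb C_0$ is a Lamé tensor with $\gamma\ge13/11$, and $K>K_\gamma$;*
- *(δ) $n\ge3$, $\mathbb C_0=\mathbb I$, and $K\ge2.36$.*

*Let $\mathcal X$ be the complete metric space of fields $\mathbb C\in\bigcap_{p<n}W^{1,p}(\Omega)$ with $\mathbb C_0\le\mathbb C\le K\mathbb C_0$. For $\mathbb C|_\Omega$ in a dense $G_\delta$ subset of $\mathcal X$, and all remaining data satisfying (H1)–(H3):*

*(i) Every minimizer of $\mathcal F$ in $\mathcal C$ has $\mathcal W=0$.*

*(ii) Suppose that some $(A_0,0)\in\mathcal C$ with $|A_0|=V$ has surface energy less than*

$$d:=\inf\Big\{\int_{(\Omega\cup\Sigma)\cap\partial^*A}\varphi\ :\ A\subset\Omega\text{ of finite perimeter},\ |A|=V\Big\}.$$

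*Then for $u_0(x)=\varepsilon x$, with $\varepsilon\neq0$ small, $\mathcal F$ has no minimizer in $\mathcal C$.*

The hypothesis of (ii) says that adhesion is better than total delamination. For example, take $\Omega=(0,1)^n$, $S=(0,1)^{n-1}\times(-1,0)$, $\varphi=|\cdot|$, $\beta=-1$ and $V<1$. Then (H4) holds, the flat film has surface energy $0$, and $d>0$ by the relative isoperimetric inequality.

Thus $K_\gamma$ is the exact threshold when $\gamma\ge13/11$. For the plain ratio $c_4/c_3$, I do not determine the exact threshold. It lies between $3.81$ and $3.86$ for $n=2$, and between $1.69$ and $2.36$ for $n=3$.

### 1.4 Tools and credits

We use standard facts on sets of finite perimeter [8], slicing in $GSBD$ [9], and the following two theorems. A *rigid motion* is an affine map with zero symmetric gradient.

**(T1)** (Cagnetti–Chambolle–Scardia [10].) Let $Q$ be a bounded Lipschitz domain and $w\in GSBD^2(Q)$. There are $v\in H^1(Q)$ and $\omega\subset Q$ such that $v=w$ outside $\omega$ and

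$$|\omega|\le C_Q\mathcal H(J_w)^{n/(n-1)},\qquad \|e(v)\|_{L^2(Q)}\le C_Q\|e(w)\|_{L^2(Q)}.$$

**(T2)** (Chambolle–Crismale [11, Theorem 1.1].) Let $\|e(u_k)\|_{L^2(D)}+\mathcal H(J_{u_k})$ be bounded. Along a subsequence there are a Caccioppoli partition $(P_j)$ of $D$, rigid motions $a_k^j$ and $u\in GSBD^2(D)$ such that $u_k-a_k^j\to u$ a.e. in $P_j$, $e(u_k)\rightharpoonup e(u)$ in $L^2$, and $|a_k^i-a_k^j|\to\infty$ a.e. for $i\ne j$.

Section 3 follows the scheme of De Giorgi–Carriero–Leaci [12], with Lipschitz truncation [13] replacing the usual compactness argument. Lemma 5 is an elastic analogue of the $\varepsilon$–$\varepsilon^\beta$ property [14]. Section 4 uses laminate regularity [15] and Koshelev's weighted iteration [16]. The sharp scalar Hölder exponents in the plane are due to Piccinini–Spagnolo [17]. The singular tensors of Section 5 are of Meyers–De Giorgi type [18], and testing against dual singular solutions is a classical device of Maz'ya and Plamenevskii.

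## 2. The weak problem

The next result is essentially in [3]. We include a short proof that uses no continuity of $\mathbb C$.

**Proposition 4.** *Under (H1)–(H3), the weak problem has a minimizer.*

*Proof.* Extend $\varphi$ to $\mathbb R^n\times\mathbb R^n$, preserving (H1), and let $\varphi^\circ(x,\cdot)$ be the dual norm. For a set $E$ of finite perimeter put

$$\mu_{E,u}=\varphi(x,\nu)\big(\mathcal H\llcorner\partial^*E+2\,\mathcal H\llcorner(E^{(1)}\cap J_u)\big).$$

*Compactness.* Take a minimizing sequence $(A_k,u_k)$ with $u_k=0$ outside $A_k\cup S$. We may assume that $A_k\to A$ in $L^1$ and that (T2) holds.

On a component of $S$, Korn's inequality gives rigid motions $b_k$ such that a subsequence of $u_k-b_k$ converges a.e. and weakly in $H^1$. If $P_j$ meets this component in positive measure, then $a_k^j-b_k$ converges. Hence $j$ is unique, and $u|_S\in H^1(S)$. The elastic strains, extended by zero, converge weakly in $L^2$. So $\mathcal W(A,u)\le\liminf\mathcal W(A_k,u_k)$.

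*Surface measures.* Let $(E_k,E)$ be $(A_k,A)$ or $(A_k\cup S,A\cup S)$, and let $\mu_\infty$ be a weak\* limit of $\mu_{E_k,u_k}$. We claim that $\mu_\infty\ge\mu_{E,u}$.

Normalize the affine maps $a_k^i-a_k^j$ and pass to a diagonal subsequence. Then for a.e. unit vector $\xi$ we have $|(a_k^i-a_k^j)\cdot\xi|\to\infty$ a.e., for all $i\neq j$. Also, for a.e. $\xi$, we have $u^+\cdot\xi\ne u^-\cdot\xi$ a.e. on $J_u$.

Fix such a $\xi$, indices $i\neq j$, and $g_1,g_2\in C_c^1(\mathbb R;[-1,1])$. If the partition has one element, omit $g_2$. With $T$ the truncation to $[-1,1]$, set

$$v_k=\chi_{E_k}\,T\big(g_1((u_k-a_k^i)\cdot\xi)+g_2((u_k-a_k^j)\cdot\xi)\big).$$

Then $v_k\to v=\chi_E\big(\chi_{P_i}g_1(u\cdot\xi)+\chi_{P_j}g_2(u\cdot\xi)\big)$ in $L^1$. The functions $a_k^i\cdot\xi$ are constant on lines parallel to $\xi$, so slicing gives

$$|D_\xi v_k|\le C|e(u_k)|\,dx+\varphi^\circ(\cdot,\xi)\,\mu_{E_k,u_k}.$$

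The first term is bounded in $L^2$, so its weak limits are absolutely continuous. Passing to the limit and restricting to $E^{(1)}\cap J_u$, we obtain

$$|v^+-v^-|\,|\nu\cdot\xi|\ \mathcal H\llcorner(E^{(1)}\cap J_u)\le\varphi^\circ(\cdot,\xi)\,\mu_\infty .$$

Now $\mathcal H$-a.e. point lies in some $P_i^{(1)}$ or some $\partial^*P_i\cap\partial^*P_j$ [8, Theorem 4.17]. Hence, at a.e. point of $E^{(1)}\cap J_u$, one of countably many choices of $i,j,g_1,g_2$ gives $|v^+-v^-|=2$. Taking the supremum over a countable dense set of directions proves the claim on $E^{(1)}\cap J_u$. On $\partial^*E$, use $v_k=\chi_{E_k}$ instead.

*Contact terms.* Let $\theta\in C(\mathbb R^n;[0,1])$, and let $Z$ be a compact subset of $Y=(\partial\Omega\cup\partial S)\setminus\Sigma$. By the claim, the functional

$$\int_{\mathbb R^n\setminus Z}(1-\theta)\,d\mu_{A,u}+\int_{\mathbb R^n\setminus Z}\theta\,d\mu_{A\cup S,u}-\int_\Sigma\theta\varphi$$

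is lower semicontinuous along our sequence. Its density on $\Sigma$ is $0$ at uncovered points, $(1-2\theta)\varphi$ at bonded points, and $\varphi$ at delaminated points. So, for every configuration, it differs from $\mathcal G-\mathcal W$ by at most

$$\|\beta-(1-2\theta)\varphi\|_{L^1(\Sigma)}+c_2\mathcal H(Y\setminus Z).$$

By (H2), this can be made arbitrarily small. Hence $(A,u)$ is a minimizer. ∎

## 3. Proof of Theorem 1

Let $(A,u)$ minimize $\mathcal G$. On $\Omega$, put

$$w=(u-u_0)\chi_A,\qquad \mu=\mu_{A,u}\llcorner\Omega,\qquad F=\mathbb Ce(w):e(w)\,dx+\mu .$$

We describe competitors by the corresponding pairs $(A',w')$. *Rescaling at $(x,r)$* means passing to $(A-x)/r$ and $r^{-1/2}w(x+r\,\cdot)$, with the coefficients transported accordingly. This multiplies both $F$ and $(\text{volume})^{(n-1)/n}$ by $r^{1-n}$.

We will use the following gluing estimate. Suppose $\mu(\partial B_s)=0$, and replace $(A,w)$ in $B_s$ by a pair that differs from it only on a set $N$. Densities and approximate limits do not change at points of $N^{(0)}$. So the energy created on the sphere is at most

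$$2c_2\,\mathcal H(\partial B_s\setminus N^{(0)}),\qquad\text{where}\quad\int_0^\infty\mathcal H(\partial B_s\setminus N^{(0)})\,ds=|N|.\tag{3}$$

### 3.1 Removing the volume constraint

**Lemma 5.** *Suppose $\mathcal H(\Omega\cap\partial^*A)>0$. For each $\eta>0$ there is $r_0>0$ such that*

$$\mathcal G(A,u)\le\mathcal G(A',u')+\eta\,\big||A'|-|A|\big|^{(n-1)/n}\tag{4}$$

*for every weak configuration $(A',u')$ that equals $(A,u)$ outside a ball of radius $r_0$.*

*Proof.* Choose $x_1\in\Omega\cap\partial^*A$ at which $F\llcorner(\Omega\setminus\partial^*A)$ has zero $(n-1)$-density. Almost every point of $\Omega\cap\partial^*A$ qualifies. Take coordinates with $\nu_A(x_1)=e_n$ and rescale at $(x_1,\rho)$. As $\rho\to0$,

$$A_\rho\to H=\{y_n<0\}\ \text{ in }L^1_{\rm loc},\qquad F_\rho\overset*\rightharpoonup\varphi(x_1,e_n)\,\mathcal H\llcorner\partial H .$$

Choose $\sigma_\rho\downarrow0$ so slowly that $F_\rho((B_3\cap H)-\sigma_\rho e_n)\to0$. On this translated half-ball apply (T1), then Korn's inequality and Sobolev extension. We obtain $v_\rho\in H^1(B_2)$ with

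$$\|e(v_\rho)\|_{L^2(B_2)}\to0,\qquad |\{v_\rho\ne w_\rho\}\cap H\cap B_2|\to0 .$$

Fix $\psi\in C_c^\infty(\{|y'|<1/2\})$ with $\int\psi=1$. Let $H_t=\{y_n<t\psi(y')\}$ for $|t|\le t_0$, where $t_0$ is small. Replace $(A_\rho,w_\rho)$ by $(H_t,v_\rho)$ in $B_s$. By (3) we can choose $s=s_\rho\in(1,2)$, independent of $t$, so that the energy created on $\partial B_s$ is $o(1)$.

The total energy increases by at most $C|t|+o(1)$. The volume changes by $t+o(1)$, where this last error does not depend on $t$. So for all small $\rho$ we can change the rescaled volume by exactly $\pm t_0/2$, at cost at most $2Ct_0$.

Given a small $m\ne0$, take $\rho^n=2|m|/t_0$ and scale back. The volume changes by $m$, at cost at most $4Ct_0^{1/n}|m|^{(n-1)/n}$. Fix $t_0$ with $4Ct_0^{1/n}\le\eta$.

The same construction works at a second point $x_2\ne x_1$. A small ball stays a fixed distance from one of these two points. Restore the volume of $A'$ there and use minimality. ∎

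If $\mathcal H(\Omega\cap\partial^*A)=0$, then $A$ is a union of components of $\Omega$. The competitors in the next lemma then preserve volume, so they satisfy (4) as well.

### 3.2 Decay

**Lemma 6.** *Suppose (1) holds in $U\Subset\Omega$. There are $\tau\in(0,1/2)$ and $\delta,r_0>0$ such that, whenever $B_r(x)\subset U$, $r\le r_0$ and $\mu(B_r(x))\le\delta r^{n-1}$,*

$$F(B_{\tau r}(x))\le\tfrac12\tau^{n-1}F(B_r(x)).$$

*Proof.* Rescale to $B_1$, and assume $F_1:=F(B_1)>0$. Constants $C$ depend only on $n,c_1,\dots,c_4,L,a$. We show that for each $\varepsilon>0$, if $\delta$ and the constant $\eta$ of (4) are small enough, then

$$F(B_\tau)\le(C\tau^a+6\varepsilon)F_1\qquad(0<\tau<1/2).\tag{5}$$

Since $a>n-1$, the lemma follows by choosing $\tau$ and then $\varepsilon$.

Put $\kappa=\mu(B_1)^{n/(n-1)}$. Then $\kappa\le\delta^{1/(n-1)}F_1$ and $\kappa^{(n-1)/n}\le F_1$. By the relative isoperimetric inequality, either $|A\cap B_1|\le C\kappa$ or $|B_1\setminus A|\le C\kappa$.

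In the first case, remove $A\cap B_s$ for a suitable $s\in(1/2,1)$. By (3) and (4), $F(B_{1/2})\le C(\delta^{1/(n-1)}+\eta)F_1$, which gives (5).

In the second case, (T1) gives $v\in H^1(B_1)$ and a set $\omega\supset B_1\setminus A$ with

$$v=w\ \text{ outside }\omega,\qquad|\omega|\le C\kappa,\qquad\int_{B_1}|e(v)|^2\le CF_1 .$$

*Step 1: truncation.* Choose a rigid motion $b$ with $\|v-b\|^2_{H^1(B_1)}\le CF_1$, and extend $v-b$ to $\mathbb R^n$ with a comparable bound. Let $g$ be the maximal function of its gradient, and put $O_j=\{g>2^jF_1^{1/2}\}$. Then $\sum_j4^j|O_j|\le C$. Given a large integer $J$, choose $j\in[J,2J]$ with $4^j|O_j|\le C/J$, and put $O=O_j\cap B_1$.

Outside $O$ and a null set, $v-b$ is $C2^jF_1^{1/2}$-Lipschitz. Let $z-b$ be a Lipschitz extension. Then $z=v$ outside $O$, and

$$\int_{B_1}|\nabla(z-b)|^2\le CF_1,\qquad\int_{O\cup\omega}|e(z)|^2\le C\big(J^{-1}+16^J\delta^{n/(n-1)}\big)F_1 .\tag{6}$$

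For large $J$, the function $z-v$ vanishes on at least half of $B_1$. The Sobolev–Poincaré inequality in $L^{2n/(n-1)}$ and Hölder's inequality then give

$$\int_{B_1}|z-v|^2\le C|O|^{1/n}F_1\le CJ^{-1/n}F_1 .\tag{7}$$

*Step 2: a competitor.* Let $h\in z+H^1_0(B_{1/2})$ be the $\mathbb C$-solution, extended by $z$ to $B_1$. Given an integer $N$, put $l=1/(8N)$. There is an annulus $R=B_{\rho+2l}\setminus B_\rho\subset B_{3/4}\setminus B_{1/2}$ with

$$\int_R|e(v)|^2+|e(z)|^2\le CF_1/N .$$

Let $\theta$ be a cutoff equal to $1$ on $B_\rho$, vanishing outside $B_{\rho+l}$, with $|\nabla\theta|\le CN$. Fill $B_s$ with crystal and use the displacement $\theta h+(1-\theta)v$ there. By (3), some $s\in(\rho+l,\rho+2l)$ creates energy at most $CN|\omega|$ on the sphere. From (4) and (7),

$$F(B_\rho)\le\int_{B_\rho}\mathbb Ce(h):e(h)+C\big(N^{-1}+N^2J^{-1/n}+N\delta^{1/(n-1)}+\eta\big)F_1 .$$

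*Step 3: comparison.* Put $\lambda=\mathbb Ce(z):e(z)\,dx$ and $\Delta=\int\mathbb Ce(z-h):e(z-h)$. Choose $N$, then $J$, then $\delta$ and $\eta$, so that the last error term and $\lambda(O\cup\omega)$ are each at most $\varepsilon F_1$. This is possible by (6). The equation for $h$ gives

$$F(B_\rho)\le\lambda(B_\rho)-\Delta+\varepsilon F_1 .$$

Since $e(z)=e(w)$ a.e. outside $O\cup\omega$, we also have $\lambda(G)\le F(G)+\varepsilon F_1$ for every Borel set $G\subset B_1$. Taking $G=B_\rho$ gives $\Delta\le2\varepsilon F_1$. Taking $G=B_\rho\setminus B_\tau$ gives

$$F(B_\tau)\le\lambda(B_\tau)+2\varepsilon F_1\le2\int_{B_\tau}\mathbb Ce(h):e(h)+6\varepsilon F_1 .$$

By (6), $\int_{B_{1/2}}|e(h)|^2\le CF_1$. Now (1) yields (5). ∎

### 3.3 Proof of (i)

Write $\Theta(x,r)=r^{1-n}F(B_r(x))$. Let $x_0$ be a tame point with $\Theta(x_0,r)\to0$. For a fixed small $r$ and every $y\in B_r(x_0)$,

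$$\Theta(y,r)\le2^{n-1}\Theta(x_0,2r)\le\delta .$$

Iterating Lemma 6 gives $\Theta(y,\tau^kr)\le2^{-k}\delta$. The rectifiable set $\Gamma$ has density one at almost all of its points, so $\mu(B_r(x_0))=0$.

By the standard density theorems, $\Theta(x_0,r)\to0$ at $\mathcal H$-a.e. $x_0\in\Omega\setminus\Gamma$. Hence the relatively closed set $\Gamma^*=\Omega\cap\operatorname{spt}\mu$ equals $\Gamma$ up to an $\mathcal H$-null set.

On each ball in $\Omega\setminus\Gamma^*$, the function $\chi_A$ is a.e. constant, and $w\in H^1$ by (T1). Therefore $A^*=A^{(1)}\setminus\Gamma^*$ is an open representative of $A$, and $u\in H^1_{\rm loc}(A^*)$. Moreover

$$\Gamma\cap\Gamma^*\subset\Omega\cap\partial A^*\subset\Gamma^* .$$

So $(A^*,u)\in\mathcal C$, and (i) follows.

### 3.4 Proof of (ii)

By (i), $\mathcal F(A^*,u)-\mathcal G(A,u)$ equals the wetting-layer term of $A^*$. Since $\mathcal G\le\mathcal F$ on $\mathcal C$, it suffices to show that this term vanishes. That is clear if $A$ is a union of components of $\Omega$, so we may use Lemma 5.

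Where the first alternative of (H4) holds, the integrand is zero. Let $x\in\Sigma\cap\partial A^*$ satisfy the second. Put $E=A\cap B_r(x)$ and $m(r)=|E|$, which is positive because $A^*$ is open. For small $r$, the identity $\int_{\partial^*E}\zeta\cdot\nu_E=0$ and the relative isoperimetric inequality give

$$\int_{\Omega\cap\partial^*E}\varphi+\int_{\partial\Omega\cap\partial^*E}\beta\ \ge\int_{\Omega\cap\partial^*E}(\varphi-\zeta\cdot\nu_E)\ \ge\ c\,m(r)^{(n-1)/n}.$$

Compare $A$ with $A\setminus B_r(x)$ in (4), using $\beta\le\varphi$ on the delaminated part. For a.e. small $r$, the left side above is at most $2c_2m'(r)+\eta\,m(r)^{(n-1)/n}$.

With $\eta=c/2$, integration gives $m(r)\ge c'r^n$. Hence $x\notin A^{(0)}$, and the wetting-layer term vanishes. ∎

## 4. Proof of Theorem 2

### 4.1 Case (a)

A solution $h'$ in $B_{1/2}$ for a tensor $\mathbb L(y\cdot\nu)$ satisfies [15]

$$\sup_{B_{1/4}}|e(h')|^2\le C\int_{B_{1/2}}|e(h')|^2 .$$

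We recall the reason. All tangential derivatives of $h'$ are solutions, so they are controlled in $H^1_{\rm loc}$. By the equation, so are the traction $\mathbb Le(h')\nu$ and its tangential derivatives. Hence the tangential gradient and the traction are locally bounded, and they determine $\partial_\nu h'$ by ellipticity.

Rescale a small ball of $U$ to $B_1$, and choose $\mathbb L$ with $\int_{B_1}|\mathbb C-\mathbb L|\le\varepsilon$. Let $h$ be a $\mathbb C$-solution. Meyers' estimate, which follows from the Caccioppoli and Korn inequalities and Gehring's lemma, gives

$$\|e(h)\|_{L^q(B_{1/2})}\le C\|e(h)\|_{L^2(B_1)}\quad\text{for some }q=q(n,c_3,c_4)>2 .$$

Let $h'\in h+H_0^1(B_{1/2})$ be the $\mathbb L$-solution. Then $\|e(h-h')\|_{L^2}\le C\|(\mathbb C-\mathbb L)e(h)\|_{L^2(B_{1/2})}$, so

$$\int_{B_\tau}|e(h)|^2\le C\big(\tau^n+\varepsilon^{1-2/q}\big)\int_{B_1}|e(h)|^2\qquad(\tau<1/4).$$

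Choose $\tau$ and then $\varepsilon$ so that the factor is at most $\tau^{n-1/2}$. Iteration gives (1) with $a=n-\frac12$.

### 4.2 Case (b): reduction to a weighted norm

Use the pointwise norm $|X|_0^2=\mathbb C_0X:X$. Let $\Pi$ be the corresponding orthogonal projection of $L^2(\mathbb R^n)$ onto the closure of $\{e(\phi):\phi\in C_c^\infty\}$.

This is a Fourier multiplier, homogeneous of degree zero and smooth away from the origin. Such an operator is bounded on $L^2(|x|^{-a}dx)$ for $|a|<n$. Its norm $\|\Pi\|_a$ is log-convex in $a$, hence continuous [19]. Put

$$M=\|\Pi\|_{n-1},\qquad K(\mathbb C_0)=\frac{M+1}{M-1}\in(1,\infty].$$

Let $K<K(\mathbb C_0)$ and $k=\frac{K-1}{K+1}$. Then $k\|\Pi\|_a<1$ for some $a\in(n-1,n)$.

Rescale a ball of $U$ to $B_1$ and extend $\mathbb C$ by $\mathbb C_0$. Write $\frac2{K+1}\mathbb C=\mathbb C_0(\mathbb I+\mathbb E)$, so that $|\mathbb EX|_0\le k|X|_0$.

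Let $h$ be a $\mathbb C$-solution in $B_1$. After subtracting a rigid motion, $\|h\|_{H^1}\le C\|e(h)\|_{L^2}$. Let $X=e(\theta h)$, where $\theta\in C_c^\infty(B_1)$ equals $1$ on $B_{1/2}$. With $\odot$ the symmetric tensor product,

$$\int\mathbb CX:e(\phi)=\int\mathbb C(h\odot\nabla\theta):e(\phi)-\int\mathbb Ce(h):(\phi\odot\nabla\theta).$$

This functional of $\phi$ vanishes on rigid motions and depends only on $\phi$ in $R=B_1\setminus\overline{B_{1/2}}$. By Korn's inequality in $R$, it equals $\frac{K+1}2\int\mathbb C_0G:e(\phi)$ for some $G$ supported in $\overline R$, with $\|G\|_{L^2}\le C\|e(h)\|_{L^2}$.

Hence $X=\Pi G-\Pi\mathbb EX$, that is, $X=\sum_{j\ge0}(-\Pi\mathbb E)^j\Pi G$. The series converges in both $L^2$ and $L^2(|x|^{-a}dx)$. Therefore

$$\int_{B_{1/2}}|x|^{-a}|e(h)|^2\le C\int_{B_1}|e(h)|^2,$$

which implies (1). It remains to estimate $M$.

### 4.3 The planar constant

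**Lemma 7.** *For a planar Lamé tensor, $M\le M_\gamma$.*

*Proof.* Normalize $2\mu_0=1$. Then $\mathbb C_0^{-1}$ is the identity on trace-free matrices and multiplication by $\gamma$ on multiples of $I$. Put $\langle X,Y\rangle_\gamma=\mathbb C_0^{-1}X:Y$. Taking the cofactor matrix is an isometry for this product.

A bounded idempotent $P\ne0,\mathrm{Id}$ on a Hilbert space satisfies $\|P\|=\|\mathrm{Id}-P\|$. So we may estimate $\mathrm{Id}-\Pi$.

Let $X\in C_c^\infty(\mathbb R^2\setminus\{0\})$. The field $\mathbb C_0(X-\Pi X)$ is smooth, symmetric, divergence free, and $O(|x|^{-2})$ at infinity. It therefore equals $\operatorname{cof}\nabla^2\psi$ for an Airy function $\psi$ with $\psi(0)=0$ and $\nabla\psi(0)=0$. With $G=\operatorname{cof}(\mathbb C_0X)$,

$$\int\langle\nabla^2\psi-G,\nabla^2\chi\rangle_\gamma\,dx=0\qquad\text{for all }\chi\in C_c^\infty .\tag{8}$$

We must show that $\int|x|^{-1}|\nabla^2\psi|_\gamma^2\le M_\gamma^2\int|x|^{-1}|G|_\gamma^2$.

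Write $z=re^{i\theta}$, $\psi=r^{3/2}f$, $\chi=r^{1/2}g$ and $G=r^{-1/2}\widetilde G$. Regard $f,g,\widetilde G$ as functions on the cylinder with coordinates $(\log r,\theta)$. The function $f$ and its derivatives up to order two decay exponentially at both ends.

In a complex $\gamma$-orthonormal frame, the Hessian has components

$$2\big(e^{2i\theta}\psi_{zz},\ \sqrt{2\gamma}\,\psi_{z\bar z},\ e^{-2i\theta}\psi_{\bar z\bar z}\big).$$

Express $\widetilde G$ in the same frame, and expand in the modes $r^{i\tau}e^{ij\theta}$, with $\tau\in\mathbb R$ and $j\in\mathbb Z$. Put

$$p=\tfrac12\big(\tfrac32+i\tau+j\big),\qquad q=\tfrac12\big(\tfrac32+i\tau-j\big).$$

The modes of $\psi$ and $\chi$ are $z^p\bar z^q$ and $z^{1-\bar q}\bar z^{1-\bar p}$. Their Hessians have symbols $2m$ and $2m'$, where

$$m=\big(p(p-1),\ \sqrt{2\gamma}\,pq,\ q(q-1)\big),\qquad\overline{m'}=\big(q(q-1),\ \sqrt{2\gamma}\,(p-1)(q-1),\ p(p-1)\big).$$

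By (8), $2\hat fm-\widehat{\widetilde G}$ is orthogonal to $m'$ for a.e. mode. Hence

$$|2\hat fm|^2\le Q\,\big|\widehat{\widetilde G}\big|^2,\qquad Q:=\frac{|m|^2|m'|^2}{|m\cdot\overline{m'}|^2}.$$

By Plancherel's theorem, it suffices to prove $Q\le M_\gamma^2$.

We have $m\cdot\overline{m'}=2(1+\gamma)p(p-1)q(q-1)$. Set

$$s=\frac{|p|}{|q-1|}=\frac{|j+\frac32+i\tau|}{|j+\frac12+i\tau|},\qquad t=\frac{|p-1|}{|q|}=\frac{|j-\frac12+i\tau|}{|j-\frac32+i\tau|}.$$

After division by $|p(p-1)q(q-1)|$, the numbers $|m|^2$ and $|m'|^2$ become $st+\frac1{st}+2\gamma\frac st$ and $st+\frac1{st}+2\gamma\frac ts$. Thus

$$Q=Q(s,t)=\frac{\big(st+\frac1{st}\big)^2+2\gamma\,(s^2+s^{-2}+t^2+t^{-2})+4\gamma^2}{4(1+\gamma)^2}.$$

This function is symmetric, and increasing in each variable on $[1,\infty)^2$. Changing the sign of $j$ exchanges $p$ and $q$, so we may take $j\ge0$.

- If $j=0$, then $1\le s\le3$ and $t=1/s$, so $Q\le Q(3,\frac13)$.
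- If $j=1$, then $1\le s\le\frac53$ and $t=1$, so $Q\le Q(3,\frac75)$.
- If $j\ge2$, then $1\le s\le\frac75$ and $1\le t\le3$, so $Q\le Q(\frac75,3)$.

The values $Q(\frac75,3)$ and $Q(3,\frac13)$ are exactly the two alternatives in (2). ∎

### 4.4 The bound in dimension three

Let $n=3$ and $\mathbb C_0=\mathbb I$. By duality and Plancherel's theorem, $M$ is the norm on $\dot H^1(\mathbb R^3)$ of multiplication by

$$\Pi(\xi)G=G-PGP,\qquad P=I-\omega\otimes\omega,\quad\omega=\xi/|\xi| .$$

Put $G'=PGP$ and $b=PG\omega$, so that $|G'|^2+2|b|^2\le|G|^2$. In an orthonormal frame $e_1,e_2,\omega$, the radial derivative of $\Pi$ vanishes, and

$$(\partial_k\Pi)G=2|\xi|^{-1}\big(\omega\odot G'e_k+e_k\odot b\big),\qquad k=1,2 .$$

The first term lies in the range of $\Pi(\xi)$ and the second in its kernel. Their squared norms, summed over $k$, are $2|G'|^2/|\xi|^2$ and $6|b|^2/|\xi|^2$.

Normalize $\|\nabla G\|_2=1$ and put $y=\|G'/|\xi|\|_2$. Hardy's inequality gives $\|G/|\xi|\|_2^2\le4$. Hence

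$$\|\nabla(\Pi G)\|_2^2\le(1+\sqrt2\,y)^2+3(4-y^2)\le15 .$$

So $K(\mathbb I)\ge\frac{\sqrt{15}+1}{\sqrt{15}-1}>1.69$. This completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 3

A minimizer stores elastic energy $O(r^{n-1})$ in balls of radius $r$. We show that, for a generic tensor, only rigid solutions satisfy this bound.

Let $\mathcal M=\{\mathbb B:\mathbb C_0\le\mathbb B\le K\mathbb C_0\}$. This is a compact convex set with nonempty interior.

### 5.1 Singular solutions

**Lemma 8.** *In each of the cases (α)–(δ) there are $\alpha\in(0,\frac12)$, a smooth $0$-homogeneous field $\mathbb P:\mathbb R^n\setminus\{0\}\to\mathcal M$, and a smooth vector field $z\not\equiv0$, homogeneous of degree $2-n-\alpha$, with $\operatorname{div}\mathbb Pe(z)=0$ in $\mathbb R^n\setminus\{0\}$.*

*Proof.* Given symmetric matrices $E,T$, put $s=T-\mathbb C_0E$ and suppose $s:E>0$. By the Cauchy–Schwarz inequality, the tensor $\mathbb P=\mathbb C_0+\frac{s\otimes s}{s:E}$ satisfies

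$$\mathbb PE=T,\qquad\mathbb C_0\le\mathbb P\le K'\mathbb C_0,\qquad K'=1+\frac{\mathbb C_0^{-1}s:s}{s:E}.\tag{9}$$

Below, $E$ and $T$ are constant in the polar frame and continuous in $\alpha$. So it suffices to check that $s:E>0$ and $K'<K$ at $\alpha=\frac12$. We normalize $2\mu_0=1$.

*Cases (α) and (β).* Let $R=e_r\otimes e_\theta+e_\theta\otimes e_r$ and

$$z=r^{-\alpha}(-a\cos2\theta\,e_r+b\sin2\theta\,e_\theta).$$

Put

$$c=\frac{2a-(1+\alpha)b}{4\alpha},\qquad E=\operatorname{diag}(\alpha a,\,2b-a),\qquad T=c\operatorname{diag}(3+\alpha,\,\alpha-\alpha^2).$$

Then $e(z)=r^{-1-\alpha}(\cos2\theta\,E+2\alpha c\sin2\theta\,R)$. Since $\mathbb PR=R$,

$$\mathbb Pe(z)=r^{-1-\alpha}(\cos2\theta\,T+2\alpha c\sin2\theta\,R)=-c\operatorname{cof}\nabla^2(r^{1-\alpha}\cos2\theta),$$

which is divergence free. Now set $\alpha=\frac12$.

For (α), take $(a,b)=(4,1)$. Then $E=\operatorname{diag}(2,-2)$, $s=\operatorname{diag}(\frac{75}8,\frac{45}{16})$ and $s:E=\frac{105}8$. Hence

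$$K'=1+\frac4{105}\left[\Big(\frac{105}{16}\Big)^2+\gamma\Big(\frac{195}{16}\Big)^2\right]=\frac{169}{64}+O(\gamma).$$

For (β), take $(a,b)=(38,24)$. Then $E=\operatorname{diag}(19,10)$, $s=\operatorname{diag}(51,-5)$, and $K'=1+\frac{2626}{919}<3.86$.

*Cases (γ) and (δ).* Take $z=-r^{2-n-\alpha}e_r$ and

$$E=\operatorname{diag}(n-2+\alpha,-1,\dots,-1),\qquad T=c\operatorname{diag}(n-1,-\alpha,\dots,-\alpha).$$

Then $e(z)=r^{1-n-\alpha}E$, and $r^{1-n-\alpha}T$ is divergence free. Let $\vartheta\in(0,\frac\pi2)$ be the angle between $E$ and $\mathbb C_0^{-1}T$ for the norm $|\cdot|_0$. Choose $c>0$ with $|\mathbb C_0^{-1}T|_0=\frac{1+\sin\vartheta}{\cos\vartheta}|E|_0$. Then $s:E=|E|_0^2\sin\vartheta$, and (9) gives

$$K'=\frac{1+\sin\vartheta}{1-\sin\vartheta}.$$

Set $\alpha=\frac12$. In case (γ), $\cos^2\vartheta=\frac{64\gamma}{(9\gamma+1)(\gamma+9)}$. So $\sin\vartheta=1/M_\gamma$ and $K'=K_\gamma$. In case (δ), $\tan\vartheta=\frac{2n-1}{4(n-1)^{3/2}}$. So $\sin\vartheta\le5/\sqrt{153}$ and $K'<2.36$. ∎

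Fix $\eta\in C_c^\infty(B_1)$ with $\eta=1$ on $B_{1/2}$. Let $f=\operatorname{div}\mathbb Pe(\eta z)$, computed away from the origin. It is smooth and supported in an annulus inside $B_1$. Define

$$\ell(w)=\int f\cdot w\,dx .$$

For $0<r<1$, put $\eta_r=\eta(\cdot/r)$ and $f_r=r^{-n-\alpha}f(\cdot/r)$. By homogeneity,

$$\operatorname{div}\mathbb Pe\big((\eta-\eta_r)z\big)=f-f_r,\qquad(\eta-\eta_r)z\in C_c^\infty(B_1\setminus\{0\}).\tag{10}$$

**Lemma 9.** *The functional $\ell$ vanishes on rigid motions. It also vanishes on every $\mathbb P$-solution $w$ in $B_1$ with $\int_{B_r}|e(w)|^2=O(r^{n-1})$ as $r\to0$.*

*Proof.* By (10), every $\mathbb P$-solution satisfies $\ell(w)=r^{-\alpha}\ell(w(r\,\cdot))$. Since $\alpha\ne0,1$, this forces $\ell=0$ on constants and on skew linear maps. Korn's inequality then gives

$$|\ell(w)|\le Cr^{-\alpha}\Big(r^{2-n}\int_{B_r}|e(w)|^2\Big)^{1/2}=O(r^{1/2-\alpha})\to0 .\qquad∎$$

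### 5.2 Inclusions that detect a given strain

Let $\mathcal D$ be the Hilbert space of fields $\phi\in H^1_{\rm loc}(\mathbb R^n)$ with $e(\phi)\in L^2$, modulo rigid motions. Korn's inequality on large annuli shows that $C_c^\infty$ is dense in $\mathcal D$. By Lemma 9, $\ell$ is a bounded functional on $\mathcal D$.

Let $\mathbb A:\mathbb R^n\to\mathcal M$ equal a constant $\mathbb B$ outside a compact set, and let $\xi$ be a symmetric matrix. Define $W_{\mathbb A,\xi}=\xi x+\phi$, where $\phi\in\mathcal D$ solves

$$\int\mathbb Ae(\phi):e(\chi)=-\int(\mathbb A-\mathbb B)\xi:e(\chi)\qquad\text{for all }\chi\in\mathcal D.\tag{11}$$

By the energy estimate, $\phi$ depends continuously on $\xi$, $\mathbb B$ and $\mathbb A$. Here the fields $\mathbb A$ need only converge a.e., with $\mathbb A-\mathbb B$ supported in a fixed ball.

A *pattern* is a pair $\pi=(\theta,\mathbb Q)$ with $\theta\in C_c^\infty(\mathbb R^n;[0,1])$ and $\mathbb Q\in C^\infty(\mathbb R^n\setminus\{0\};\mathcal M)$, such that $\theta=1$ and $\mathbb Q=\mathbb P$ on $B_1$. It defines the continuous function

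$$\Lambda_\pi(\mathbb B,\xi)=\ell\big(W_{\theta\mathbb Q+(1-\theta)\mathbb B,\ \xi}\big).$$

**Lemma 10.** *For every $\mathbb B\in\mathcal M$ and $\xi\ne0$ there is a pattern $\pi$ with $\Lambda_\pi(\mathbb B,\xi)\neq0$.*

*Proof.* Let $\mathbb A_0$ equal $\mathbb P$ in $B_1$ and $\mathbb B$ outside. Let $g\in\mathcal D$ solve $\int\mathbb A_0e(g):e(\chi)=\ell(\chi)$ for all $\chi\in\mathcal D$.

We first show that $e(g)\not\equiv0$ outside $\overline{B_1}$. Otherwise we may take $g=0$ there, and then $\operatorname{div}\mathbb Pe(g)=-f$ in $\mathbb R^n$. Put $Z=\eta z+g$ and $Z_r=r^{2-n-\alpha}Z(\cdot/r)$. By (10), $Z-Z_r$ is a compactly supported $H^1$ solution for $\mathbb P$ in $\mathbb R^n$, so it vanishes. Thus $Z$ is supported in $\overline{B_r}$ for every $r<1$. This gives $\eta z=-g\in H^1$, contradicting the homogeneity of $z$.

Let $W_0=W_{\mathbb A_0,\xi}$. Outside $\overline{B_1}$, both $g$ and $W_0$ solve a constant-coefficient elliptic system, so they are analytic. Also $e(W_0)\not\equiv0$ there, because $e(W_0)-\xi\in L^2$. Hence both strains are nonzero at some point $y$ with $|y|>1$.

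Since $\mathcal M$ has nonempty interior, there is $\mathbb B'\in\mathcal M$ with $(\mathbb B'-\mathbb B)e(W_0)(y):e(g)(y)\ne0$. Let $0\le\theta_1\le1$ be a nonzero smooth bump supported close to $y$. For small $t>0$, put $\mathbb A_t=\mathbb A_0+t\theta_1(\mathbb B'-\mathbb B)$ and $W_t=W_{\mathbb A_t,\xi}$. Testing (11) with $g$ gives

$$\ell(W_t)-\ell(W_0)=-t\int\theta_1(\mathbb B'-\mathbb B)e(W_t):e(g).$$

The integral has a nonzero limit as $t\to0$. So $\ell(W_t)\ne0$ for some small $t$.

Choose a smooth $\mathcal M$-valued $\mathbb Q$ equal to $\mathbb P$ near $\overline{B_1}$ and to $\mathbb B'$ on $\operatorname{spt}\theta_1$. Take $\theta=\theta_0+t\theta_1$, where the cutoff $\theta_0$ equals $1$ on $B_1$ and is supported in $B_{1+\varepsilon}$. For small $\varepsilon$, continuity gives the result. ∎

### 5.3 Generic rigidity

**Proposition 11.** *For $\mathbb C$ in a dense $G_\delta$ subset of $\mathcal X$, the following holds. If $w$ is a $\mathbb C$-solution in a ball $B\Subset\Omega$, and for some $N$*

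$$\int_{B_r(x)}|e(w)|^2\le Nr^{n-1}\qquad\text{for all }B_r(x)\subset B,\tag{12}$$

*then $w$ is a rigid motion.*

*Proof.* Fix $N\in\mathbb N$ and a ball $B\Subset\Omega$ with rational centre and radius. Let $\mathcal S(\mathbb C)$ be the set of $\mathbb C$-solutions in $B$ that satisfy (12), are $L^2(B)$-orthogonal to rigid motions, and have $L^2(B)$ norm $1$. By Baire's theorem, it suffices to show that $\mathcal Y=\{\mathbb C:\mathcal S(\mathbb C)\ne\emptyset\}$ is closed and has empty interior.

*Closedness.* By (12) and Korn's inequality, the sets $\mathcal S(\mathbb C)$ are uniformly bounded in $H^1(B)$. If $\mathbb C_k\to\mathbb C$ and $w_k\in\mathcal S(\mathbb C_k)$, a subsequence converges weakly in $H^1$ and strongly in $L^2$. Its limit lies in $\mathcal S(\mathbb C)$.

*Empty interior.* Since $\mathcal M$ is convex, mollification shows that fields smooth near $\overline B$ are dense in $\mathcal X$. Let $\mathbb C\in\mathcal Y$ be such a field. By interior regularity, $\mathcal S(\mathbb C)$ is compact in $C^1_{\rm loc}(B)$, and each of its elements has nonzero strain somewhere. Lemma 10 and compactness give finitely many points $x_j\in B$ and patterns $\pi_j=(\theta_j,\mathbb Q_j)$ such that

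$$\max_j\big|\Lambda_{\pi_j}\big(\mathbb C(x_j),e(w)(x_j)\big)\big|\ge c>0\qquad\text{for all }w\in\mathcal S(\mathbb C).\tag{13}$$

By equicontinuity, we may move the points slightly so that they are distinct. For small $\rho$, define

$$\mathbb C_\rho(x)=\mathbb C(x)+\sum_j\theta_j\Big(\frac{x-x_j}\rho\Big)\Big[\mathbb Q_j\Big(\frac{x-x_j}\rho\Big)-\mathbb C(x)\Big].$$

This field takes values in $\mathcal M$. Since $|\nabla\mathbb P|\le C/|x|$, we have $\|\mathbb C_\rho-\mathbb C\|_{W^{1,p}}^p\le C_p\rho^{n-p}$ for $p<n$. Thus $\mathbb C_\rho\to\mathbb C$ in $\mathcal X$. We claim that $\mathbb C_\rho\notin\mathcal Y$ for small $\rho$.

Otherwise, along a sequence $\rho\to0$, there are $w_\rho\in\mathcal S(\mathbb C_\rho)$ converging in $L^2$ to some $w\in\mathcal S(\mathbb C)$. Write $w_\rho=h_\rho+\phi_\rho$, where $h_\rho$ is a $\mathbb C$-solution and $\phi_\rho\in H^1_0(B)$. The $h_\rho$ are bounded in $H^1(B)$, hence in $C^2_{\rm loc}(B)$. Moreover,

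$$\int\mathbb C_\rho e(\phi_\rho):e(\chi)=-\int(\mathbb C_\rho-\mathbb C)e(h_\rho):e(\chi)\qquad\text{for all }\chi\in H^1_0(B).$$

Therefore $\int|e(\phi_\rho)|^2\le C\rho^n$, and $h_\rho\to w$ in $C^1_{\rm loc}(B)$.

For each $j$, the fields $\rho^{-1}\phi_\rho(x_j+\rho\,\cdot)$, extended by zero, are bounded in $\mathcal D$. Passing to the limit in the last equation, they converge weakly to the solution of (11) for the pattern $\pi_j$, with $\mathbb B=\mathbb C(x_j)$ and $\xi=e(w)(x_j)$. Consequently

$$\ell\big(\rho^{-1}w_\rho(x_j+\rho\,\cdot)\big)\longrightarrow\Lambda_{\pi_j}\big(\mathbb C(x_j),e(w)(x_j)\big).$$

For each fixed $\rho$, the left side is zero by (12) and Lemma 9. This holds for every $j$, contradicting (13). ∎

### 5.4 Conclusion of the proof

Let $\mathbb C$ be as in Proposition 11, and let $(A,u)$ minimize $\mathcal F$ in $\mathcal C$.

*(i)* In every ball $B\Subset\operatorname{Int}A$, the field $w=u-u_0$ is a $\mathbb C$-solution. For $B_r(x)\subset B$, remove the sphere $\partial B_r(x)$ from $A$ and set $u=u_0$ inside it. This preserves the volume, so

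$$c_3\int_{B_r(x)}|e(w)|^2\le2c_2\,\mathcal H(\partial B_r).$$

By Proposition 11, $e(w)=0$ in $\operatorname{Int}A$.

Extend $u|_S$ to $\phi\in H^1(\mathbb R^n)$. Replacing $u$ by $u-t\phi$ leaves the surface energy unchanged, and

$$\mathcal W(A,u-t\phi)=(1-t)^2\,\mathcal W(A,u)+O(t^2).$$

Minimality forces $\mathcal W(A,u)=0$.

*(ii)* By (i), $u=\varepsilon x+a_i$ on each component $E_i$ of $\operatorname{Int}A$, and $u=b_j$ on each component of $S$, where $a_i$ and $b_j$ are rigid motions.

We have $\partial E_i\subset\partial A$, and a point lies on at most two of the sets $\partial^*E_i$. So the $E_i$ and $D\setminus A$ form a Caccioppoli partition. Hence $\mathcal H$-a.e. point of $\Sigma\cap\partial^*A$ lies on some $\partial^*E_i$.

At such a point the two traces of $u$ differ by $\varepsilon x+a_i(x)-b_j(x)$. This affine map is injective, because its linear part is $\varepsilon I$ plus a skew matrix. So the traces agree only on an $\mathcal H$-null subset of $\Sigma\cap\partial^*A$. The crystal is therefore totally delaminated, and $\mathcal F(A,u)\ge d$.

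On the other hand, $\mathcal W(A_0,0)=O(\varepsilon^2)$. So $\mathcal F(A_0,0)<d$ for small $\varepsilon$, a contradiction. ∎

## 6. Two complements

### 6.1 The classes $\mathcal C_m$ for $n\ge3$

Let $n\ge3$, let $\Omega$ be connected, and let $(A,u)\in\mathcal C$. Choose finite $2^{-k}$-nets $N_k\subset\partial A$. Since $\Omega$ is Lipschitz, each point of $N_{k+1}$ can be joined to a point of $N_k$ by a curve in $\overline\Omega$ of length at most $C2^{-k}$. Join the points of $N_0$ to one another by rectifiable curves as well.

The union $Z$ of these curves is connected and $\mathcal H$-null, and $\overline Z=Z\cup\partial A$. The set $A'=A\,\triangle\,(Z\setminus\partial A)$ has boundary $\overline Z$. Thus $(A',u)\in\mathcal C_1$, with the same volume and energy as $(A,u)$.

So the infima over $\mathcal C$ and over each $\mathcal C_m$ coincide, and one is attained exactly when the others are. This proves statement 3 of the Main Theorem. In particular, under (H1)–(H3) alone, the existence theorem of [1] fails in every dimension $n\ge3$.

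### 6.2 Hypothesis (H4) cannot be dropped

No condition like (H4) is imposed in [2]. The following example shows that one is needed when the wetting-layer term is included, even for a constant tensor.

Let $\Omega=(0,1)^2$, $S=(-1,2)^2\setminus\overline\Omega$, $\varphi=|\cdot|$, $\mathbb C=\mathbb I$ and $u_0=0$. Let $O$ be a dense relatively open subset of $I=(0,1)\times\{0\}$ of length $\frac12$. Put $\beta=-1$ on $O$ and $\beta=1$ on the rest of $\Sigma=\partial\Omega$. Let $2\sqrt{\pi V}<1$.

The perimeter of $A$ in $\mathbb R^2$ satisfies $P(A)\ge2\mathcal H(I\cap\partial^*A)$. Therefore

$$\mathcal F(A,u)\ge\mathcal F(A,0)=P(A)+2\mathcal H(\partial A\setminus\partial^*A)-2\mathcal H(O\cap\partial A)\ge2\mathcal H\big((I\setminus O)\cap\partial A\big).$$

Suppose a minimizer exists. We may take $u=0$. A disc of area $V$ has energy less than $1$, so $I\not\subset\partial A$. Hence $\overline A$ misses a disc centred at a point of $O$.

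Compress $A$ by the map $(x_1,x_2)\mapsto(x_1,(1-t)x_2)$. Since $\int_{\partial^*A}\nu_1^2>0$, the energy decreases by at least $ct$. Restore the lost area $tV$ by adding, inside the free disc, a thin isosceles triangle over a fixed interval of $O$. This costs $O(t^2)$. For small $t$ the total energy has decreased, so no minimizer exists.

## References

1. Sh. Kholmatov, P. Piovano, *A unified model for stress-driven rearrangement instabilities*, Arch. Ration. Mech. Anal. 238 (2020); arXiv:1902.06535.
2. Sh. Kholmatov, P. Piovano, *Existence of minimizers for the SDRI model in 2d: wetting and dewetting regime with mismatch strain*, arXiv:2006.06096.
3. Sh. Kholmatov, P. Piovano, *Existence of minimizers for the SDRI model in $\mathbb R^n$: wetting and dewetting regimes with mismatch strain*, arXiv:2305.10304.
4. V. Crismale, M. Friedrich, *Equilibrium configurations for epitaxially strained films and material voids in three-dimensional linear elasticity*, Arch. Ration. Mech. Anal. 237 (2020).
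5. S. Conti, M. Focardi, F. Iurlano, *Existence of strong minimizers for the Griffith static fracture model in dimension two*, arXiv:1611.03374; A. Chambolle, S. Conti, F. Iurlano, *Approximation of functions with small jump sets and existence of strong minimizers of Griffith's energy*, arXiv:1710.01929.
6. M. Friedrich, C. Labourie, K. Stinson, *Strong existence for free discontinuity problems in linear elasticity*, arXiv:2402.09396.
7. C. Labourie, A. Lemenant, M. Nahon, *Regularity of planar Griffith minimizers with connected cracks through a monotonicity formula*, arXiv:2611.09562.
8. L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford, 2000.
9. G. Dal Maso, *Generalised functions of bounded deformation*, J. Eur. Math. Soc. 15 (2013).
10. F. Cagnetti, A. Chambolle, L. Scardia, *Korn and Poincaré–Korn inequalities for functions with a small jump set*, Math. Ann. 383 (2022).
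11. A. Chambolle, V. Crismale, *Equilibrium configurations for nonhomogeneous linearly elastic materials with surface discontinuities*, arXiv:2006.00480.
12. E. De Giorgi, M. Carriero, A. Leaci, *Existence theorem for a minimum problem with free discontinuity set*, Arch. Ration. Mech. Anal. 108 (1989).
13. E. Acerbi, N. Fusco, *Semicontinuity problems in the calculus of variations*, Arch. Ration. Mech. Anal. 86 (1984).
14. A. Pratelli, G. Saracco, *The $\varepsilon-\varepsilon^\beta$ property in the isoperimetric problem with double density, and the regularity of isoperimetric sets*, Adv. Nonlinear Stud. 20 (2020).
15. M. Chipot, D. Kinderlehrer, G. Vergara-Caffarelli, *Smoothness of linear laminates*, Arch. Ration. Mech. Anal. 96 (1986); Y. Y. Li, L. Nirenberg, *Estimates for elliptic systems from composite material*, Comm. Pure Appl. Math. 56 (2003).
16. A. Koshelev, *Regularity Problem for Quasilinear Elliptic and Parabolic Systems*, Lecture Notes in Math. 1614, 1995.
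17. L. Piccinini, S. Spagnolo, *On the Hölder continuity of solutions of second order elliptic equations in two variables*, Ann. Scuola Norm. Sup. Pisa 26 (1972).
18. N. Meyers, *An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations*, Ann. Scuola Norm. Sup. Pisa 17 (1963); E. De Giorgi, *Un esempio di estremali discontinue per un problema variazionale di tipo ellittico*, Boll. Un. Mat. Ital. 1 (1968).
19. E. M. Stein, *Note on singular integrals*, Proc. Amer. Math. Soc. 8 (1957); E. M. Stein, G. Weiss, *Interpolation of operators with change of measures*, Trans. Amer. Math. Soc. 87 (1958).
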